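\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\di}{\partial}
\newcommand{\dib}{\bar\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Kobayashi metric under the $f$-Property]{A short proof of the lower bound for the Kobayashi metric under the $f$-Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kobayashi metric of a pseudoconvex domain $\Om$ satisfies $K(z,X)\gtrsim f(2/\delta_\Om(z))|X|$ near a boundary point with the $f$-Property, for every rate $f$ tending to infinity. This contains a theorem of Khanh, in which $f$ is subject to an integrability condition and is replaced in the conclusion by an integrated rate. The proof uses Oka's lemma and the sub-mean value inequality, and needs no bumping of the boundary.
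\\[2mm] {\it AMS Mathematics Subject Classification (2020)}: Primary 32F45; Secondary 32U05
\\[1mm] {\it Key words and phrases}: Kobayashi metric, $f$-Property, Oka's lemma, infinite type
\end{abstract}

\maketitle\tableofcontents

\section{Introduction}

Consider a pseudoconvex domain $\Om\subset\C^n$, not necessarily bounded, with defining function $r$, and write $\delta_\Om(z)$ for the distance from $z$ to $b\Om$. Let $f:[1,\infty)\to[1,\infty)$ be increasing. The {\it $f$-Property} holds at $z_o\in b\Om$ if $z_o$ has a neighborhood $U$ which carries, for every small $\delta>0$, a function $\phi_\delta$ such that
\begin{enumerate}
\item[(i)] $\phi_\delta:U\to[-1,0]$ is plurisubharmonic and of class $C^2$;
\item[(ii)] $\di\dib\phi_\delta(X,\bar X)\gtrsim f(1/\delta)^2|X|^2$ on the strip $U\cap\{-\delta<r<0\}$.
\end{enumerate}
Here $\di\dib\phi(X,\bar X)=\sum\phi_{z_j\bar z_k}X_j\bar X_k$. The positive constants implied by $\lesssim$, $\gtrsim$ and $\approx$ never depend on $\delta$, on the point, or on the vector $X$. The definition in \cite{Kha13} also asks that $f$ be smooth, that $f(t)\le t^{1/2}$, and that $|D\phi_\delta|\lesssim1/\delta$ on the strip. We shall not need these conditions.

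With $\Delta$ the unit disc, the Kobayashi metric of $\Om$ is
$$K(z,X)=\inf\{\alpha>0:\ \exists\, h:\Delta\to\Om\text{ holomorphic},\ h(0)=z,\ h'(0)=X/\alpha\}.$$
Khanh obtained the following lower bound for it.

\begin{theorem}[{\cite[Theorem 1.2]{Kha13}}]\label{khanh}
Suppose that a pseudoconvex domain $\Om\subset\C^n$ with $C^2$ boundary has the $f$-Property at $z_o\in b\Om$, and that
$$\frac1{g(t)}:=\int_t^\infty\frac{da}{af(a)}<\infty .$$
Then $K(z,X)\gtrsim g(1/\delta_\Om(z))|X|$ for all $z\in\Om$ near $z_o$ and all $X\in\C^n$.
\end{theorem}

The aim of this paper is to give a short proof of Theorem~\ref{khanh}. The argument yields more, and our main result reads as follows.

\begin{theorem}\label{main}
Suppose that a pseudoconvex domain $\Om\subset\C^n$ with $C^2$ boundary has the $f$-Property at $z_o\in b\Om$, and that $f(t)\to\infty$ as $t\to\infty$. Then $z_o$ has a neighborhood $V$ such that
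\begin{equation}\label{K}
K(z,X)\gtrsim f\big(2/\delta_\Om(z)\big)\,|X|,\qquad z\in V\cap\Om,\quad X\in\C^n.
\end{equation}
\end{theorem}

Theorem~\ref{main} contains Theorem~\ref{khanh}. Indeed, $f$ is increasing, so the convergence of the integral forces $f\to\infty$, and
$$\frac1{g(t)}\ge\int_t^{2t}\frac{da}{af(a)}\ge\frac{\log2}{f(2t)}.$$
For $f(t)=t^\epsilon$ the two theorems agree. For $f(t)=\log^\beta t$, Theorem~\ref{khanh} requires $\beta>1$ and gives the rate $\log^{\beta-1}t$, whereas \eqref{K} gives $\log^\beta t$ for every $\beta>0$.

We recall some earlier work. The size of $K$ was determined by Graham \cite{Gra75} on strongly pseudoconvex domains and by Catlin \cite{Cat89} on domains of finite type in $\C^2$. Lower bounds by a negative power of $\delta_\Om$ go back to Diederich and Forn\ae ss \cite{DF79} for real analytic boundaries. For smooth boundaries of finite type, see Cho \cite{Cho92}, who starts from the weights of Catlin \cite{Cat87}, and Edigarian \cite{Edi26}, who starts from a mean value estimate for $r$ along analytic discs. Sibony \cite{Sib81} showed how to estimate $K$ by means of a bounded plurisubharmonic function whose Hessian is large on a ball around the given point. Banik and Bharali \cite{BB24} derive lower bounds from the regularity of solutions of the Monge--Amp\`ere equation.

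The only earlier proof of Theorem~\ref{khanh} that we know is the one in \cite{Kha13}. It glues the $\phi_\delta$ by cut-off functions into a weight with self-bounded gradient. From this weight it builds a bumped hypersurface at each boundary point and estimates its Levi form. It then uses the method of \cite{DF79} to produce plurisubharmonic peak functions with precise bounds, and finally tests these on discs.

The difficulty in either theorem is that (ii) holds only on a thin strip, which an analytic disc may leave. We allow the disc to leave. A sum of translates of one function $\phi_\delta$ satisfies (ii) on a fixed piece of $\Om$, at the cost of a factor $(1+\delta_\Om/\delta)^{-2}$. By pseudoconvexity this factor is comparable to a function with plurisubharmonic logarithm, so the sub-mean value inequality lets us evaluate it at the center of the disc. There it is harmless. Apart from elementary properties of subharmonic functions, we use only Oka's lemma: {\it $-\log\delta_\Om$ is plurisubharmonic on every pseudoconvex domain $\Om\ne\C^n$} \cite[Section 2.6]{Hor90}.

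The plan is the following. Section~\ref{s2} constructs the sum of translates and the factor that goes with it. Section~\ref{s3} completes the proof of Theorem~\ref{main}. Section~\ref{s4}, which is not needed for that proof, treats functions $\phi_\delta$ given only inside $\Om$.

\section{The weight functions}\label{s2}

In this section we spread the estimate (ii) from the strip to a neighborhood of $z_o$ in $\Om$ that does not depend on $\delta$.

Take $z_o=0$, let $\nu$ be the inner unit normal at $0$, and let $B_\rho$ be the ball of radius $\rho$ about $0$. Write $z=x+y\nu$, with $y\in\R$ and $x$ in the real tangent hyperplane. Near $0$ the boundary is a graph $y=\gamma(x)$, and we put $d(z)=y-\gamma(x)$. After shrinking $U$ we have $U\cap\Om=U\cap\{d>0\}$ and
\begin{equation}\label{d}
d(z+s\nu)=d(z)+s,\qquad c|r|<d\le C\delta_\Om\quad\text{on }U\cap\Om,
\end{equation}
for constants $0<c\le1\le C$ which stay fixed from now on. Choose $a>0$ with $B_{2a}\subset U$, and then $0<R<\min\{a,1/2\}$ such that $d<a$ on $B:=B_R$. For small $\delta\in(0,a)$ and $z\in\Om\cap\bar B$, define
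$$w_\delta(z)=\frac{\delta}{\delta_\Om(z+\delta\nu)},\qquad
\Phi_\delta(z)=\sum_{0\le k<a/(c\delta)}\frac{\phi_\delta(z-kc\delta\nu)}{(k+1)^2}.$$
All the translated points lie in $U$, and $z+\delta\nu\in\Om$ by \eqref{d}.

\begin{theorem}\label{weights}
The following hold on $\Om\cap B$, with $c_0>0$ independent of $\delta$:
\begin{enumerate}
\item $\log w_\delta$ is plurisubharmonic;
\item $\dfrac{\delta}{\delta+\delta_\Om}\le w_\delta\le\dfrac{C\delta}{\delta+d}$;
\item $\Phi_\delta$ is of class $C^2$ and $-2\le\Phi_\delta\le0$;
\item $\di\dib\Phi_\delta(X,\bar X)\ge\big(c_0f(1/\delta)\,w_\delta\big)^2|X|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Property (1) is Oka's lemma. Property (2) says that
$$C^{-1}(d(z)+\delta)\le\delta_\Om(z+\delta\nu)\le\delta_\Om(z)+\delta,$$
which follows from \eqref{d} and the triangle inequality. Property (3) follows from (i), since $\sum_{k\ge0}(k+1)^{-2}<2$.

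To prove (4), fix $z\in\Om\cap B$ and take the integer $k\ge0$ with $kc\delta<d(z)\le(k+1)c\delta$. This $k$ occurs in the sum because $d(z)<a$. The point $z'=z-kc\delta\nu$ satisfies $0<d(z')\le c\delta$, hence $-\delta<r(z')<0$, and (ii) applies at $z'$. The other terms of the sum are plurisubharmonic. So at $z$ we have
$$\di\dib\Phi_\delta(X,\bar X)\gtrsim\frac{f(1/\delta)^2}{(k+1)^2}|X|^2,
\qquad
\frac1{k+1}\ge\frac{c\delta}{c\delta+d(z)}\ge\frac cC\,w_\delta(z),$$
and (4) follows.
\end{proof}

\begin{remark}
Translates of $-\log\delta_\Om$ were used by Kerzman and Rosay \cite{KR81} and by Demailly \cite{Dem87} to construct bounded exhaustion functions. A single shift of $\phi_\delta$ across the boundary is the first step of the bumping construction in \cite{Kha13}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{s3}

We combine Theorem~\ref{weights} with two facts about analytic discs. The first is a Schwarz lemma in the spirit of Ahlfors \cite{Ahl38}; for constant $w$ it is due to Sibony \cite{Sib81}.

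\begin{lemma}\label{schwarz}
Let $D\subset\C^n$ be open, and let $w>0$ be a continuous function on $D$ with $\log w$ plurisubharmonic. Suppose that $\Phi:D\to[-2,0]$ is of class $C^2$ and $\di\dib\Phi(X,\bar X)\ge w^2|X|^2$. Then every holomorphic map $h:\Delta\to D$ satisfies
$$w(h(0))\,|h'(0)|\le\sqrt2.$$
\end{lemma}

\begin{proof}
The function $v=(w\circ h)^2|h'|^2=\exp(2\log w\circ h+2\log|h'|)$ is subharmonic, and $(\Phi\circ h)_{t\bar t}\ge v$. For $0<\rho<1$, Green's formula and the sub-mean value inequality for $v$ on circles about $0$ give
\begin{align*}
2&\ge\frac1{2\pi}\int_0^{2\pi}\Phi(h(\rho e^{i\theta}))\,d\theta-\Phi(h(0))
=\frac2\pi\int_{|t|<\rho}(\Phi\circ h)_{t\bar t}\,\log\frac\rho{|t|}\,dA\\
&\ge\frac2\pi\,v(0)\int_{|t|<\rho}\log\frac\rho{|t|}\,dA=\rho^2v(0).
\end{align*}
Now let $\rho\to1$.
\end{proof}

The second fact keeps a fixed part of each disc inside $B$. It is immediate when $\Om$ is bounded. For unbounded $\Om$ we use a standard gluing of a logarithmic pole; compare \cite{Sib81} and \cite[Section 2]{FN19}.

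\begin{lemma}\label{local}
Under the hypotheses of Theorem~\ref{main}, there are a neighborhood $V$ of $0$ and $s\in(0,1)$ such that $h(s\Delta)\subset B$ for every holomorphic map $h:\Delta\to\Om$ with $h(0)\in V$.
\end{lemma}

\begin{proof}
If $\Om$ is bounded, this follows from $|h(t)-h(0)|\le|t|\operatorname{diam}\Om$.

In general, put $N=(4+\log C)/R^2$. Since $f\to\infty$, we can fix $\delta$ so that $\phi_\delta-N|\zeta|^2$ is plurisubharmonic on $W=B\cap\{0<d<c\delta\}$. Then fix a small $\epsilon>0$ with $C\epsilon\le e^{-4}c\delta$. The function
$$\psi(\zeta)=3+\phi_\delta(\zeta)-N|\zeta|^2+\log w_\epsilon(\zeta)$$
is continuous on $\Om\cap\bar B$ and plurisubharmonic on $W$. The upper bound in Theorem~\ref{weights}(2) gives $\psi\le3+\log C$. It also gives $\psi\le-1$ on $\Om\cap bW$, where either $|\zeta|=R$ or $d=c\delta$. By the lower bound, there is $\rho\in(0,R/3)$ such that $\Om\cap B_{3\rho}\subset W$ and $\psi\ge1$ on $\Om\cap B_{3\rho}$.

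Let $V=B_\rho$, $m=\log(1/\rho)$ and $z=h(0)\in V$. The function $q(\zeta)=\log|\zeta-z|+m\psi(\zeta)$ is positive on $\Om\cap bB_{2\rho}$. It is negative on $\Om\cap bW$, since $|\zeta-z|<1$ on $\bar B$. Therefore
$$u=\begin{cases}
q&\text{on }\Om\cap B_{2\rho},\\
\max\{q,0\}&\text{on }W\setminus B_{2\rho},\\
0&\text{on }\Om\setminus W
\end{cases}$$
is plurisubharmonic on $\Om$, and $u\le M:=m(3+\log C)$. The function $u(h(t))-\log|t|$ is subharmonic on $\Delta\setminus\{0\}$ and bounded above near $0$, so it is at most $M$ by the maximum principle. For $|t|<s:=e^{-M}$ we get $u(h(t))<0$, which forces $h(t)\in B_{2\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $V$ and $s$ from Lemma~\ref{local}. For $z\in V\cap\Om$ put $\delta=\delta_\Om(z)/2$; after shrinking $V$, this is small enough for Theorem~\ref{weights} to apply. Let $h:\Delta\to\Om$ be holomorphic with $h(0)=z$ and $h'(0)=X/\alpha$. Apply Lemma~\ref{schwarz} to the disc $t\mapsto h(st)$, with $D=\Om\cap B$, $\Phi=\Phi_\delta$ and $w=c_0f(1/\delta)w_\delta$. Since $w_\delta(z)\ge1/3$ by Theorem~\ref{weights}(2), we obtain
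$$\alpha\ge\frac{c_0s}{3\sqrt2}\,f\big(2/\delta_\Om(z)\big)\,|X|.$$
Taking the infimum over all such discs proves \eqref{K}, and with it Theorem~\ref{khanh}.
\end{proof}

\begin{remark}
The regularity of $b\Om$ entered only through \eqref{d}. The proof is therefore valid when $b\Om$ is a Lipschitz graph near $z_o$, with $\nu$ the direction of the graph and $r=-\delta_\Om$ in $\Om$.
\end{remark}

\section{Application to one-sided weights}\label{s4}

In examples the functions $\phi_\delta$ are often uniformly bounded only inside the domain. A typical case is $\phi_\delta=e^{r/\delta}-1$ with $r$ strictly plurisubharmonic. Our method covers such weights when $f$ satisfies a doubling condition, as $t^\epsilon$ and $\log^\beta t$ do. One replaces the sum over translates by a sum over dyadic scales, a device also used in \cite{Kha13}.

\begin{theorem}\label{oneside}
Assume that $f(2t)\le2^pf(t)$ for some $p>0$ and all $t\ge1$. Then Theorem~\ref{main} remains true if the $\phi_\delta$ are defined, and satisfy {\rm(i)}, only on $U\cap\Om$.
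\end{theorem}

\begin{proof}
Let $\phi_\delta$ be given for $\delta\le\delta_0\le1$, and choose $B$ so small that $|r|<\delta_0/2$ on it. Redefine
$$\Phi_\delta=\sum_{k\ge0,\ 2^k\delta\le\delta_0}2^{-k}\phi_{2^k\delta},$$
so that again $-2\le\Phi_\delta\le0$. Given $z\in\Om\cap B$, let $k\ge0$ be the least integer with $|r(z)|<2^k\delta$. Then $2^k\delta\le\max\{\delta,2|r(z)|\}\le\delta_0$. Hence $k$ occurs in the sum, and $2^{-k}\gtrsim w_\delta(z)$ by \eqref{d} and Theorem~\ref{weights}(2). By (ii) and the doubling condition, at $z$ we have
$$\di\dib\Phi_\delta(X,\bar X)\gtrsim2^{-k}f(2^{-k}/\delta)^2|X|^2\gtrsim f(1/\delta)^2\,w_\delta(z)^{2p+1}|X|^2.$$
The logarithm of $w_\delta^{p+1/2}$ is plurisubharmonic, and Lemma~\ref{local} uses $\phi_\delta$ only inside $\Om$. So the proof of Theorem~\ref{main} applies with $w_\delta^{p+1/2}$ in place of $w_\delta$.
\end{proof}

\end{document}
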